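\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\cov}{\vartriangleleft}
\DeclareMathOperator{\ord}{ord}

\title{Deodhar's inequality for the double affine Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-4em}

\begin{abstract}
Muthiah and Orr conjectured that Deodhar's inequality holds in the double affine Bruhat order. We disprove the conjecture in every untwisted affine type and find its sharp replacement: each element of an interval of length $n$ has at least $\lceil n/2\rceil$ neighbours in the Bruhat graph of the interval, and this bound is attained for every $n$. We also prove that the original inequality holds throughout an interval exactly when the interval is thin.
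\end{abstract}

\section{Introduction}\label{intro}

For elements $x\leq y\leq z$ of a Coxeter group, let $\deg(y;x,z)$ be the number of reflections $t$ such that $x\leq yt\leq z$. \emph{Deodhar's inequality} states that
\begin{equation}\label{deodhar}
\deg(y;x,z)\geq \ell(z)-\ell(x).
\end{equation}
It was conjectured by Deodhar \cite{Deodhar} in connection with the singularities of Schubert varieties. Proofs for Weyl groups are due to Carrell and Peterson \cite{Carrell} and to Polo \cite{Polo}, and Dyer \cite{DyerNil} proved it for all Coxeter groups.

The Iwahori--Hecke algebra of a $p$-adic loop group has a basis indexed by a semigroup $W^+$, which is not a Coxeter group. Braverman, Kazhdan and Patnaik \cite{BKP} defined a preorder on $W^+$, now called the \emph{double affine Bruhat order}, and Muthiah \cite{Muthiah} showed that it is a partial order. It is graded by a length function \cite{MO,Philippe} and its intervals are finite \cite{Welch,HP}. Muthiah and Orr conjectured that \eqref{deodhar} holds in $W^+$; see \cite[Conjecture~8.16]{MO}. We know of no earlier lower bound for $\deg(y;x,z)$ in this setting that grows with the length.

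In this article we settle the conjecture in all untwisted affine types. The answer is negative (cf.\ Corollary~\ref{cor:false}).

\begin{thmintro}
At every positive level, $W^+$ has an interval of length two with only three elements. In particular, \eqref{deodhar} fails in $W^+$.
\end{thmintro}

Our main result says that exactly one half of the inequality survives; see Theorems~\ref{thm:main} and~\ref{thm:chains}.

\begin{thmintro}
If $x\leq y\leq z$ in $W^+$, then
$$\deg(y;x,z)\geq\left\lceil\frac{\ell(y)-\ell(x)}{2}\right\rceil+\left\lceil\frac{\ell(z)-\ell(y)}{2}\right\rceil .$$
In every untwisted affine type, equality occurs for all values of the two length differences.
\end{thmintro}

An interval is \emph{thin} if all its subintervals of length two have four elements. Our third result shows that three-element intervals are the only obstruction to the conjecture (cf.\ Corollary~\ref{cor:thin}).

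\begin{thmintro}
Inequality \eqref{deodhar} holds in all subintervals of an interval of $W^+$ if and only if that interval is thin.
\end{thmintro}

The starting point is the method by which Carnevale, Dyer and Sentinelli \cite{CDS} prove that their intermediate orders are graded. They restrict the Bruhat graph to a coset of a dihedral reflection subgroup, where by \cite[Theorem~1.4]{DyerGraph} it becomes the Bruhat graph of a dihedral group, and they read off the covering relations there. In Section~\ref{sec:cosets} we make the same restriction in $W^+$. Two kinds of cosets turn out to be totally ordered, like the twisted orders of \cite{DyerTwisted} on the infinite dihedral group. These cosets give the counterexamples.

They also dictate the proof of the lower bound. As in \cite{DyerNil}, we compare the degree of a nonzero rational function with its poles. The nil Hecke ring used there has no counterpart generated by simple reflections here, so we define the function by the Chevalley rule of \cite{KK}. The Chevalley operators of $W^+$ do not commute; Mare and Mihalcea \cite{MM} met a similar failure in the quantum cohomology of affine flag manifolds. In Section~\ref{sec:chevalley} we restore commutativity by adding one term for each three-element interval, with a pole along an imaginary root. One step uses an identity of Peterson (see \cite{Lam}), which we reprove in the form needed. We bound the new poles in Section~\ref{sec:inequality}, and we prove sharpness in Section~\ref{sec:pbs}.

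\section{Notation and preliminaries}\label{sec:prelim}

We follow \cite[Ch.~6]{Kac} for affine root systems and \cite{MO} for the double affine Bruhat order.

Let $\Phi=\{\alpha+j\delta:\alpha\in\Phi_0,\ j\in\Z\}$ be the set of real roots of an untwisted affine Kac--Moody algebra. Here $\Phi_0$ is a finite irreducible root system with highest root $\theta$, the simple roots $\alpha_i$ include $\alpha_0=\delta-\theta$, and $W$ is the Weyl group. The roots lie in the usual realization $V$, which we identify with its dual through the invariant form, normalized by $(\theta,\theta)=2$. Thus $\beta^\vee=r_\beta\beta$ with $r_\beta\in\{1,2,3\}$, and $r_\beta=1$ exactly when $\beta$ is long. Fix $\rho\in V$ with $(\rho,\alpha_i^\vee)=1$ for all $i$, and let $h:=(\rho,\delta)\geq2$.

For $\alpha\in\Phi_0$, the element $\tau_\alpha:=s_{\alpha+j\delta}s_{\alpha+(j+1)\delta}\in W$ does not depend on $j$. It is the translation by $\alpha^\vee$, so $\tau_\alpha v\equiv v+(v,\delta)\alpha^\vee$ modulo $\R\delta$. If $\alpha^+$ is the dominant root of $\Phi_0$ conjugate to $\alpha$, then
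\begin{equation}\label{eq:ltau}
\ell(\tau_\alpha^m)=2|m|\,r_\alpha(\rho,\alpha^+)\qquad(m\in\Z).
\end{equation}
The set $\Theta:=\{\tau_\alpha:\alpha\text{ long}\}$ is stable under inversion and conjugation, and its elements have length $2h-2$.

Let $Y\subset V$ be the coweight lattice, which contains the coroot lattice $Q^\vee$. We write the elements of $Y\rtimes W$ as $\pi^\nu w$, and we call $\nu$ the \emph{translation part}. Let $\hV:=V\oplus\R\pi\oplus\R\Lambda$, where $\pi$ and $\Lambda$ are isotropic, orthogonal to $V$, and satisfy $(\pi,\Lambda)=1$. The group $Y\rtimes W$ acts faithfully on $\hV$ by isometries: $W$ fixes $\pi$ and $\Lambda$, while $\pi^\nu$ fixes $\pi$ and
$$\pi^\nu v=v+(\nu,v)\pi\quad(v\in V),\qquad \pi^\nu\Lambda=\Lambda-\nu-\tfrac12(\nu,\nu)\pi .$$
The \emph{double affine roots} form the set $\tPhi:=\{\beta+n\pi:\beta\in\Phi,\ n\in\Z\}$. A root $b=\beta+n\pi$ is positive if $n>0$, or if $n=0$ and $\beta>0$. The element $s_b:=\pi^{n\beta^\vee}s_\beta$ acts as the orthogonal reflection in $b$. We set $\hat b:=\sqrt{r_\beta}\,b$, so that $(\hat b,\hat b)=2$. On the span of $\tPhi$ the form is positive semidefinite, with radical $\mathcal I:=\R\delta\oplus\R\pi$, and this span equals $\mathcal I^\perp$.

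The semigroup $W^+$ consists of the elements $\pi^\nu w$ with $\nu$ in the Tits cone. Its \emph{Bruhat graph} has an arrow $y\to ys_b$ whenever $b$ and $yb$ are positive roots and $y,ys_b\in W^+$. We call $b$ the \emph{label} and $yb$ the \emph{left label} of the arrow. The order $\leq$ is generated by the arrows, and $\cov$ is its covering relation. The number $\deg(y;x,z)$ counts the positive roots $b$ with $x\leq ys_b\leq z$. The length function is
$$\ell(\pi^\nu w):=2(\rho,\nu_+)+\sum_{\gamma\in\Phi,\ \gamma>0,\ w^{-1}\gamma<0}\operatorname{sgn}(\nu,\gamma),$$
where $\nu_+$ is the dominant conjugate of $\nu$ and $\operatorname{sgn}0=1$. We write $\ell(x,z):=\ell(z)-\ell(x)$. The formula shows that multiplying on either side by a simple reflection of $W$ changes the length by $\pm1$. We use the following facts.

\begin{thm}\label{thm:known}
Let $x<z$ in $W^+$. Then:
\begin{enumerate}
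\item $\ell(x,z)$ is a positive integer \cite{MO};
\item $x\cov z$ if and only if $\ell(x,z)=1$ \cite{MO,Philippe};
\item the interval $[x,z]$ is finite \cite{Welch,HP}.
\end{enumerate}
\end{thm}

The \emph{level} of $\pi^\nu w$ is $(\nu,\delta)$, and comparable elements have the same level. At level zero the translation parts lie in $\R\delta$. All labels then belong to $\Phi$, so the intervals are Bruhat intervals of $W$. These are thin and satisfy \eqref{deodhar} by \cite{DyerNil}.

\emph{From now on all elements of $W^+$ have a fixed level $k>0$.} Every $y\in Y\rtimes W$ of level $k$ lies in $W^+$ and satisfies
$$y\delta=\delta+k\pi,\qquad y^{-1}\delta=\delta-k\pi .$$

For $y=\pi^\nu w$ let $q(y):=w^{-1}\nu$ and $E(y):=(\nu,\nu)/2$, so that $y^{-1}\Lambda=\Lambda+q(y)-E(y)\pi$. Consider an arrow $y\to y'$ with label $b=\beta+n\pi$, and let $d:=(\Lambda,yb)\geq0$. The formula for a reflection gives
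\begin{gather}
y\lambda-y'\lambda=(\lambda,\hat b)\,y\hat b\qquad(\lambda\in\hV),\label{eq:edge}\\
q(y')=q(y)-d\beta^\vee,\qquad E(y')=E(y)+r_\beta nd.\label{eq:qE}
\end{gather}
In particular $E$ is order preserving. It is also invariant under multiplication by $W$ on either side. Finally, $c:=\pi^\delta$ is central and fixes every root, and $\ell(cy)=\ell(y)+2h$ and $E(cy)=E(y)+k$.

\section{Dihedral cosets}\label{sec:cosets}

In this section we classify the intervals of length two. Let $P$ be a plane spanned by two roots of $\tPhi$, and let $W_P$ be the group generated by the reflections in the roots of $P$. The next lemma takes the place of \cite[Theorem~1.4]{DyerGraph}.

\begin{lem}\label{lem:coset}
Let $x\in W^+$, and let $\Omega$ be the graph on $xW_P$ formed by the arrows with label in $P$. Exactly one of the following holds.
\begin{enumerate}
\item For some $x_0\in xW_P$, the map $u\mapsto x_0u$ is a label-preserving isomorphism onto $\Omega$ from the Bruhat graph of the dihedral group $W_P$, or from its opposite graph.
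\item We have $\delta\in P$ and $P\not\subset V$. The coset can be listed as $(y_i)_{i\in\Z}$ so that the arrows of $\Omega$ are the $y_i\to y_j$ with $j-i$ positive and odd. The label of $y_i\to y_{i+1}$ is $b+i\delta$, for a fixed root $b$.
\item We have $\delta\in xP$ and $xP\not\subset V$. The coset can be listed as in 2, and the left label of $y_i\to y_{i+1}$ is $\gamma-i\delta$, for a fixed root $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Psi:=\tPhi\cap P$, let $\Psi^+$ be its set of positive roots, and let $\Psi_y:=\{b\in\Psi:yb>0\}$. The labels of the arrows of $\Omega$ leaving $y$ form the set $\Psi^+\cap\Psi_y$. Since $\Psi_{yu}=u^{-1}\Psi_y$ for $u\in W_P$, statement 1 holds as soon as $\Psi_{x_0}=\pm\Psi^+$ for some $x_0\in xW_P$.

If $P\cap\mathcal I=0$, then $\Psi$ is a finite root system and $\Psi^+$, $\Psi_x$ are two positive systems in it. They are conjugate under $W_P$, so 1 holds.

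Otherwise $\Psi=\{\pm b_j:j\in\Z\}$, where $b_j=b+j\eta$ and $\eta$ is a primitive vector of $\Z\delta\oplus\Z\pi$. As $j$ increases, the sign of $b_j$ is constant if $\delta\in P$ and $P\not\subset V$, and otherwise it changes exactly once. Likewise the sign of $xb_j$ is constant if $\delta\in xP$ and $xP\not\subset V$, and otherwise it changes exactly once. Since $k>0$, the two signs are not both constant.

When the sign of $yb_j$ changes, let $t(y)\in\Z+\frac12$ be the place where it does. From $s_{b_j}b_i=-b_{2j-i}$ we get $t(ys_{b_j})=2j-t(y)$, so $t$ is a bijection from the coset to $\Z+\frac12$. If the sign of $b_j$ also changes, choose $x_0$ for which the two changes occur at the same place. Then $\Psi_{x_0}=\pm\Psi^+$, and 1 holds.

Suppose the sign of $b_j$ is constant. We may assume that $\eta=\delta$ and that all $b_j$ are positive. Since $y\delta=\delta+k\pi$, we have $yb_j>0$ exactly when $j>t(y)$. The arrows therefore increase $t$ by an arbitrary odd number, and 2 holds with $t(y_i)=i-\frac12$.

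In the remaining case, the positive roots of $xP$ are $\gamma_j=\gamma+j\delta$, $j\in\Z$. Since $y^{-1}\delta=\delta-k\pi$, there is $t'(y)\in\Z+\frac12$ such that $y^{-1}\gamma_j>0$ exactly when $j<t'(y)$. As before $t'(s_{\gamma_j}y)=2j-t'(y)$, and 3 holds with $t'(y_i)=\frac12-i$.
\end{proof}

For a chain $x\cov y\cov z$ we denote the two labels by $b_1,b_2$ and the two left labels by $\gamma_1,\gamma_2$.

\begin{thm}\label{thm:two}
An interval $[x,z]$ of length two is of exactly one of the following kinds.
\begin{itemize}
\item[\rm(D)] It has four elements, and the bivectors $\hat b_1\wedge\hat b_2$ of its two maximal chains add up to zero.
\item[\rm(R)] It has three elements, and $z=cx\tau$ for some $\tau\in\Theta$ with $\ell(x\tau)=\ell(x)-\ell(\tau)$. The labels are long, $(\Lambda,b_1)=1$, and
$$b_2=b_1+\delta,\qquad \gamma_2=(\delta+k\pi)-\gamma_1.$$
\item[\rm(L)] It has three elements, and $z=c\tau x$ for some $\tau\in\Theta$ with $\ell(\tau x)=\ell(x)-\ell(\tau)$. The labels are long, and
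$$b_2=-b_1-(\delta-k\pi),\qquad \gamma_2=\gamma_1-\delta.$$
\end{itemize}
Conversely, let $x\in W^+$ and $\tau\in\Theta$. If $\ell(x\tau)=\ell(x)-\ell(\tau)$, then $[x,cx\tau]$ is an interval of kind {\rm(R)}. If $\ell(\tau x)=\ell(x)-\ell(\tau)$, then $[x,c\tau x]$ is an interval of kind {\rm(L)}.
\end{thm}

\begin{proof}
Take a chain $x\cov y\cov z$ and let $g:=x^{-1}z=s_{b_1}s_{b_2}$. For $\lambda\in\hV$ we have
$$(1-g)\lambda=(\lambda,\hat b_1)\hat b_1+(\lambda,\hat b_2)s_{b_1}\hat b_2 .$$
So the plane $P$ spanned by $b_1$ and $b_2$ is the image of $1-g$, and it contains the labels of every maximal chain of $[x,z]$. Moreover $\bigwedge^2(1-g)$ sends $\xi$ to $(\xi,\omega)\omega$, where $\omega=\hat b_1\wedge\hat b_2$. Hence $g$ determines $\omega$ up to sign. We apply Lemma~\ref{lem:coset} to $P$, noting that a cover in $W^+$ is also a cover in the order generated by $\Omega$.

In case 1, the interval is a Bruhat interval of length two in $W_P$, or the dual of one, and so has two maximal chains. Order the positive roots of $P$ by angle. This is a reflection order, so exactly one of the two chains has increasing labels \cite[Proposition~4.3]{DyerShell}. The two bivectors thus have opposite orientations, and (D) holds.

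In case 2, the elements $x,y,z$ are consecutive in the coset. So $y$ is the only middle element, $b_2=b_1+\delta$ and $\gamma_2=xs_{b_1}b_2=x\delta-\gamma_1$. Write $b_1=\alpha+j\delta+n\pi$ with $\alpha\in\Phi_0$ and $n\geq1$. Direct multiplication gives
\begin{equation}\label{eq:rot}
s_{b_1}s_{b_1+\delta}=c^{\,nr_\alpha}\tau_\alpha .
\end{equation}
Since $\ell(x\tau_\alpha)\geq\ell(x)-\ell(\tau_\alpha)$, formula \eqref{eq:ltau} yields
$$2=\ell(x,z)\geq2r_\alpha(\rho,n\delta-\alpha^+)\geq2r_\alpha(\rho,\delta-\theta)=2r_\alpha .$$
Equality holds throughout. Therefore $r_\alpha=n=1$ and $\ell(x\tau_\alpha)=\ell(x)-\ell(\tau_\alpha)$, which is (R).

In case 3 we get $\gamma_2=\gamma_1-\delta$ and $z=s_{\gamma_2}s_{\gamma_2+\delta}\,x$, and the same estimate gives (L). The relations between the labels show that (R) and (L) exclude each other.

For the converse, let $\tau=\tau_\alpha$ and let $P$ be spanned by $\alpha+\pi$ and $\delta$. The coset $xW_P$ falls under case 2. If $x=y_i$, then $y_{i+2}=cx\tau$ by \eqref{eq:rot}. The length hypothesis gives $\ell(x,cx\tau)=2h-(2h-2)=2$, so the interval is of kind (R). For (L), use the plane $x^{-1}P$.
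\end{proof}

\begin{cor}\label{cor:false}
Let $\mu\in Y$ be dominant of positive level, let $\tau\in\Theta$, and set $x:=\pi^\mu\tau^{-1}$ and $z:=\pi^{\mu+\delta}$. Then $\ell(x,z)=2$ and $\deg(x;x,z)=1$.
\end{cor}

\begin{proof}
Since $\mu$ is dominant, $\ell(\pi^\mu w)=2(\rho,\mu)+\ell(w)$ for all $w\in W$. So $[x,z]$ is of kind (R). There is no arrow from $x$ to $z$, because $1-x^{-1}z$ has rank two.
\end{proof}

\begin{ex}
In type $A_1^{(1)}$, suppose that $(\mu,\alpha_0)\geq3$ and $(\mu,\alpha_1)\geq3$. Then the chain
$$\pi^\mu s_1s_0\ \cov\ \pi^{\mu+\alpha_1}s_0\ \cov\ \pi^{\mu+\delta}$$
is an interval. Its labels are $\alpha_1-2\delta+\pi$ and $\alpha_1-\delta+\pi$.
\end{ex}

\section{Commuting Chevalley matrices}\label{sec:chevalley}

Let $\mathcal S$ be the symmetric algebra of $\hV$ and $\mathbb F$ its field of fractions. We consider matrices over $\mathbb F$ whose rows and columns are indexed by the elements of level $k$. All entries not specified are zero.

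\begin{dfn}
For $\lambda\in\hV$, let $D_\lambda(y,y):=y\lambda\in\mathcal S$, and let $C_\lambda(y,y'):=(\lambda,\hat b)$ if $y\cov y'$ with label $b$. Let $X_R(x,z):=1$ if $[x,z]$ is of kind {\rm(R)}, and $X_L(x,z):=1$ if it is of kind {\rm(L)}. The \emph{corrected Chevalley matrix} of $\lambda$ is
$$M_\lambda:=D_\lambda+C_\lambda+B_\lambda,\qquad\text{where}\quad B_\lambda:=-\frac{(\lambda,\delta)}{\delta+k\pi}\,X_R+\frac{(\lambda,\delta-k\pi)}{\delta}\,X_L .$$
\end{dfn}

These matrices are supported on pairs $y\leq y'$. Their products are defined because intervals are finite.

\begin{prop}\label{prop:X}
Let $\xi\in\hV$.
\begin{enumerate}
\item The matrices $X_R$ and $X_L$ commute.
\item If $(\xi,\delta)=0$, then $C_\xi$ commutes with $X_R$.
\item If $(\xi,\delta-k\pi)=0$, then $C_\xi$ commutes with $X_L$.
\end{enumerate}
\end{prop}

\begin{proof}
For $w\in W$, let $R_w(y,yw):=1$ if $\ell(yw)=\ell(y)-\ell(w)$, and let $L_w(y,w^{-1}y):=1$ if $\ell(w^{-1}y)=\ell(y)-\ell(w)$. For simple reflections $s_1,\dots,s_n$, the product $R_{s_1}\cdots R_{s_n}$ equals $R_{s_1\cdots s_n}$ if the word is reduced, and it is zero otherwise. The same holds for the $L_s$. Let $Z(y,cy):=1$; this matrix commutes with all $C_\lambda$, $R_w$ and $L_w$. By Theorem~\ref{thm:two},
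$$X_R=Z\sum_{\tau\in\Theta}R_\tau,\qquad X_L=Z\sum_{\tau\in\Theta}L_\tau .$$
Both $R_uL_w$ and $L_wR_u$ have entry $1$ at $(y,w^{-1}yu)$ exactly when the length drops by $\ell(u)+\ell(w)$. This proves 1.

Let $s$ be a simple reflection of $W$ with root $\alpha$. We claim that
\begin{equation}\label{eq:simple}
C_\lambda R_s=R_sC_{s\lambda}+(\lambda,\hat\alpha)I,\qquad C_\lambda L_s=L_sC_\lambda+H_s,
\end{equation}
where $H_s$ is diagonal and $H_s(x,x)=(x\lambda,\hat\alpha)$. The diagonal entries are checked directly, according to whether $s$ raises or lowers $x$. An off-diagonal entry $(x,z)$ can be nonzero only if $\ell(x)=\ell(z)$. Now $s$ permutes the positive roots of $\tPhi$ other than $\alpha$. So $x\to zs$ is an arrow with label $b$ if and only if $xs\to z$ is an arrow with label $sb$. In that case $xs<x$ and $z<zs$ by length, and both arrows are covers. This gives the first identity. Similarly, $x\to sz$ is an arrow with label $b$ if and only if $sx\to z$ is an arrow with label $b$, which gives the second.

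Iterating \eqref{eq:simple} along a reduced word of $w$, we obtain
\begin{align*}
C_\lambda R_w&=R_wC_{w^{-1}\lambda}+\sum_\beta(\lambda,\hat\beta)R_{s_\beta w},\\
(C_\lambda L_w-L_wC_\lambda)(x,z)&=\sum_\beta(x\lambda,\hat\beta)L_{s_\beta w}(x,z).
\end{align*}
Both sums run over the positive roots $\beta\in\Phi$ with $s_\beta w\cov w$ in $W$. In statement 2 we have $\tau^{-1}\xi\in\xi+\R\delta$ for $\tau\in\Theta$, and $C_\delta=0$, so $C_{\tau^{-1}\xi}=C_\xi$. In statement 3 we have $(x\xi,\delta)=0$ for all $x$ of level $k$. It therefore suffices to find an involution $(\tau,\beta)\mapsto(\tau',\beta')$ on the pairs with $\tau\in\Theta$, $\beta>0$ and $s_\beta\tau\cov\tau$, such that $s_{\beta'}\tau'=s_\beta\tau$ and $\beta'\equiv-\beta$ modulo $\delta$. The terms then cancel in pairs.

Set $\tau':=s_\beta\tau s_\beta\in\Theta$ and $\beta':=-\tau^{-1}\beta>0$. Write $\tau^{-1}\beta=\beta+j\delta$. Then
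$$\tau'\beta=-s_\beta(\beta-j\delta)=\beta+j\delta=-\beta' .$$
Hence $s_\beta\tau=\tau's_\beta=s_{\beta'}\tau'$. This element is covered by $\tau'$, because $\ell(\tau')=\ell(\tau)$. Applying the map twice returns $(\tau,\beta)$, since $s_\beta$ and $s_{\beta'}$ act on translations in the same way.
\end{proof}

\begin{thm}\label{thm:commute}
We have $M_\lambda M_\mu=M_\mu M_\lambda$ for all $\lambda,\mu\in\hV$.
\end{thm}

\begin{proof}
The entry $(x,z)$ of the commutator can be nonzero only if $x<z$ and $\ell(x,z)\leq4$. If $\ell(x,z)=1$, it equals $(x\lambda-z\lambda)C_\mu(x,z)-(x\mu-z\mu)C_\lambda(x,z)$, which vanishes by \eqref{eq:edge}.

Let $\ell(x,z)=2$, and write $\langle u,v\rangle:=(\lambda,u)(\mu,v)-(\mu,u)(\lambda,v)$. The entry is
$$\sum\langle\hat b_1,\hat b_2\rangle+(x\lambda-z\lambda)B_\mu(x,z)-(x\mu-z\mu)B_\lambda(x,z),$$
where the sum runs over the maximal chains of $[x,z]$. We use Theorem~\ref{thm:two} and \eqref{eq:edge}. For kind (D), the sum is zero and so are the entries of $B$. For kind (R),
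$$x\lambda-z\lambda=-(\lambda,\delta)\gamma_1+(\lambda,b_2)(\delta+k\pi),$$
and the entry is $\langle b_1,b_2\rangle-\langle b_2,\delta\rangle=0$. For kind (L),
$$x\lambda-z\lambda=-(\lambda,\delta-k\pi)\gamma_1-(\lambda,b_2)\delta,$$
and the entry is $\langle b_1,b_2\rangle-\langle b_2,\delta-k\pi\rangle=0$.

In length three we get the entries of
$$[C_\lambda,B_\mu]-[C_\mu,B_\lambda]=-\frac{[C_\xi,X_R]}{\delta+k\pi}+\frac{[C_{\xi'},X_L]}{\delta},$$
where $\xi=(\mu,\delta)\lambda-(\lambda,\delta)\mu$ and $\xi'=(\mu,\delta-k\pi)\lambda-(\lambda,\delta-k\pi)\mu$. In length four we get the entries of $[B_\lambda,B_\mu]$, a multiple of $[X_R,X_L]$. All of these vanish by Proposition~\ref{prop:X}.
\end{proof}

\section{The inequality}\label{sec:inequality}

Throughout this section we fix an interval $[x,z]$ and one of its endpoints $o$, and we denote the other endpoint by $o'$. For $y,y'\in[x,z]$, write $y'\preceq y$ if $y'$ lies in the closed interval with endpoints $o$ and $y$. For $y'\prec y$, let $m_\lambda(y',y)$ be $M_\lambda(y',y)$ if $o=x$, and $M_\lambda(y,y')$ if $o=z$. We also set
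$$n(y):=|\ell(y)-\ell(o)|,\qquad f(y):=\left\lfloor\frac{|E(y)-E(o)|}{k}\right\rfloor .$$

\begin{prop}\label{prop:e}
There is a unique function $e:[x,z]\to\mathbb F$ such that $e(o)=1$ and
\begin{equation}\label{eq:rec}
(o\mu-y\mu)\,e(y)=\sum_{y'\prec y}m_\mu(y',y)\,e(y')\qquad(y\in[x,z],\ \mu\in\hV).
\end{equation}
The rational function $e(y)$ is homogeneous of degree $-n(y)$, and $e(o')\neq0$.
\end{prop}

\begin{proof}
The restrictions of the $M_\mu$ to $[x,z]$ are triangular, and they commute by Theorem~\ref{thm:commute}. Choose $\lambda$ with $y\lambda\neq o\lambda$ for all $y\neq o$; this is possible because the action is faithful. Then $o\lambda$ is a simple eigenvalue of $M_\lambda$. Let $e$ be the corresponding row eigenvector if $o=x$, and column eigenvector if $o=z$, with $e(o)=1$. Each $M_\mu$ preserves the line spanned by $e$, and the $o$-th entry shows that it acts there by $o\mu$. This is \eqref{eq:rec}. Uniqueness and homogeneity follow by induction. For every such $\lambda$ we obtain
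\begin{equation}\label{eq:paths}
e(o')=\sum_{o=y_0\prec\dots\prec y_j=o'}\ \prod_{i=1}^j\frac{m_\lambda(y_{i-1},y_i)}{o\lambda-y_i\lambda}.
\end{equation}
Each step of a nonzero term is a cover, or an interval of kind (R) or (L).

Take $\lambda=N\Lambda+\rho$ with $N$ large, so that $\lambda$ pairs positively with all labels and left labels occurring in $[x,z]$. By \eqref{eq:edge}, if $y<y'$ in $[x,z]$, then $y\lambda-y'\lambda$ is a nonempty positive combination of left labels. So \eqref{eq:paths} applies to this $\lambda$. We evaluate it at a point $p\in\hV$, viewing $v\in\hV$ as the function $p\mapsto(p,v)$.

Suppose $o=z$, and take $p=\lambda$. All denominators $o\lambda-y_i\lambda$ are negative at $p$. The value of $m_\lambda$ is positive on covers. It is $-h/(h+kN)<0$ on steps of kind (R), and $(h-kN)/h<0$ on steps of kind (L). So every nonzero term has sign $(-1)^{\ell(x,z)}$, and $e(o')\neq0$.

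Suppose $o=x$, and take $p=x\lambda+N\Lambda$. For $y>x$ let $u:=x\lambda-y\lambda$. Since $(u,u)=2(x\lambda,u)$, the value of $u$ at $p$ is
$$F(y):=\tfrac12(u,u)+N(\Lambda,u).$$
Both summands are nonnegative. If both vanished, then $u=t\delta$ with $t>0$, and $0=(x\lambda,u)=t(h-kN)$, which is false for large $N$. So $F(y)>0$, and clearly $F(y)=O(N^2)$.

We have $(p,\delta)=h-kN$ and $(p,\delta+k\pi)=h+kN$. Hence $m_\lambda$ has value $1$ on steps of kind (L), and all nonzero terms without a step of kind (R) are positive. On a step of kind (R) the value is $-h/(h+kN)=O(1/N)$. If we insert the middle element $y$ of such a step, this value is replaced by $(\lambda,b_1)(\lambda,b_2)/F(y)$. As $(\lambda,b_i)=N+O(1)$, the new factor is bounded below by a positive constant. Thus each term containing a step of kind (R) is $O(1/N)$ times the positive term obtained by subdividing all such steps. The sum \eqref{eq:paths} is therefore positive for large $N$.
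\end{proof}

Let $\Pi_y\in\mathcal S$ be the product of the left labels of the arrows joining $o$ to elements $y'\preceq y$. Let $\mathcal A:=\mathcal S$ if $[x,z]$ is thin, and $\mathcal A:=\mathcal S[\delta^{-1},(\delta+k\pi)^{-1}]$ otherwise. In both cases all $m_\mu(y',y)$ lie in $\mathcal A$.

\begin{lem}\label{lem:poles}
We have $\Pi_y\,e(y)\in\mathcal A$ for all $y\in[x,z]$.
\end{lem}

\begin{proof}
We use induction on $n(y)$, the case $y=o$ being trivial. Let $\Pi'$ be the product defining $\Pi_y$, restricted to $y'\prec y$. By \eqref{eq:rec} and induction, $(o\mu-y\mu)\Pi'e(y)\in\mathcal A$ for all $\mu$. Let $g:=o^{-1}y=\pi^\nu w$, and note that $\nu\in Q^\vee$.

If $1-g$ has rank at least two, then two of the linear forms $o\mu-y\mu$ are coprime. Since $\mathcal A$ is factorial, $\Pi'e(y)\in\mathcal A$.

If $1-g$ has rank one, then the isometry $g$ is an orthogonal reflection, in a vector of $\mathcal I^\perp$. So $w$ acts on $V$ as a reflection, that is, $w=s_\beta$ with $\beta\in\Phi$. From $g^2=1$ we get $\nu\in\R\beta^\vee\cap Q^\vee=\Z\beta^\vee$. Hence $g=s_b$ for some $b\in\tPhi$, and an arrow joins $o$ and $y$. By \eqref{eq:edge} every $o\mu-y\mu$ is a multiple of its left label, so $\Pi_y\,e(y)\in\mathcal A$.
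\end{proof}

Let $\ord$ be the valuation on $\mathbb F$ associated with the ideal $(\delta,\pi)$ of $\mathcal S$. A nonzero vector of $\hV$ has order $1$ if it lies in $\mathcal I$, and order $0$ otherwise.

\begin{lem}\label{lem:order}
We have $\ord e(y)\geq-2f(y)$ and $\ord e(y)\geq-n(y)/2$ for all $y\in[x,z]$.
\end{lem}

\begin{proof}
Let $c_o:=c$ if $o=x$, and $c_o:=c^{-1}$ if $o=z$. Call $y\neq o$ \emph{central} if $y=c_o^jo$ for some $j\geq1$.

Suppose $y\neq o$ and $o\mu-y\mu\in\mathcal I$ for all $\mu$. Then $o^{-1}y=\pi^\nu w$ fixes $\mathcal I^\perp$ pointwise, so $w=1$ and $\nu\in Q^\vee\cap\R\delta=\Z\delta$. By comparing lengths, $y$ is central. So in \eqref{eq:rec} we can choose $\mu$ such that $o\mu-y\mu$ has order $0$ if $y$ is not central, and order $1$ if it is. On the right-hand side, $m_\mu(y',y)$ has order at least $0$ for a cover. For a step of kind (R) or (L) it has order at least $-1$, and then $f(y')=f(y)-1$ and $n(y')=n(y)-2$.

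Let $j(y)$ be the largest $j\geq0$ with $c_o^jo\preceq y$. Both $j$ and $f$ are weakly increasing for $\preceq$, and $j(y)\leq f(y)$. If $y$ is central, then $j(y')<j(y)$ for all $y'\prec y$. Induction now gives $\ord e(y)\geq-f(y)-j(y)$, which implies the first bound.

The second bound also follows by induction. If $y$ is not central, use \eqref{eq:rec}. If $y=c_o^jo$, then $f(y)=j$ and $n(y)=2hj\geq4j$, so the first bound applies.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $x\leq y\leq z$ have level $k>0$. Then
\begin{align*}
\deg(y;x,z)&\geq\left\lceil\frac{\ell(x,y)}2\right\rceil+\left\lceil\frac{\ell(y,z)}2\right\rceil,\\
\deg(y;x,z)&\geq\ell(x,z)-2\left\lfloor\frac{E(z)-E(x)}{k}\right\rfloor .
\end{align*}
If $[x,y]$ and $[y,z]$ are thin, then $\deg(y;x,z)\geq\ell(x,z)$.
\end{thm}

\begin{proof}
Since $\deg(y;x,z)=\deg(y;x,y)+\deg(y;y,z)$, it suffices to treat the case where $y$ is an endpoint $o$ of $[x,z]$. Let $G:=\Pi_{o'}\,e(o')$. By Proposition~\ref{prop:e} and Lemma~\ref{lem:poles}, $G$ is a nonzero homogeneous element of $\mathcal A$, of degree
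$$\deg(o;x,z)-\ell(x,z).$$
If $[x,z]$ is thin, then $G$ is a polynomial and this degree is nonnegative.

In general $G=G_0/(\delta(\delta+k\pi))^j$ for some $j$ and some nonzero homogeneous polynomial $G_0$. The degree of $G_0$ is at least $\ord G_0$, and the denominator has degree and order $2j$. So the degree of $G$ is at least $\ord G$. Roots have order $0$, hence $\ord G=\ord e(o')$. The two inequalities now follow from Lemma~\ref{lem:order}.
\end{proof}

\begin{cor}\label{cor:thin}
Inequality \eqref{deodhar} holds in all subintervals of $[x,z]$ if and only if $[x,z]$ is thin.
\end{cor}

\begin{proof}
If $[x,z]$ is thin, so are its subintervals, and Theorem~\ref{thm:main} applies. Otherwise $[x,z]$ contains an interval of kind (R) or (L), whose endpoints have degree one.
\end{proof}

\begin{oss}
The second inequality of Theorem~\ref{thm:main} shows that the conjecture of Muthiah and Orr is true whenever $E(z)-E(x)<k$, whatever the length of the interval.
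\end{oss}

\section{Long chains and open problems}\label{sec:pbs}

In this section we show that the first inequality of Theorem~\ref{thm:main} cannot be improved in any type.

\begin{thm}\label{thm:chains}
Let $\mu\in Y$ satisfy $(\mu,\alpha_i)\geq3$ for all $i$, and let $m\geq1$. Set $x:=\pi^\mu\tau_\theta^{-m}$ and $z:=\pi^{\mu+m\delta}$. Then $[x,z]$ is a chain $y_0\cov\dots\cov y_{2m}$, and $y_i\to y_j$ is an arrow exactly when $j-i$ is positive and odd. Consequently
$$\deg(y_j;y_i,y_l)=\left\lceil\frac{j-i}2\right\rceil+\left\lceil\frac{l-j}2\right\rceil\qquad(0\leq i\leq j\leq l\leq2m).$$
\end{thm}

\begin{proof}
Let $P$ be spanned by $\theta+\pi$ and $\delta$. List $xW_P$ as in case 2 of Lemma~\ref{lem:coset}, with $y_0=x$. By \eqref{eq:rot}, $y_{2i}=\pi^{\mu+i\delta}\tau_\theta^{i-m}$. So $y_{2m}=z$, and $\ell(x,z)=2m$ by \eqref{eq:ltau}. It suffices to prove that every arrow $y_i\to y'$ with $0\leq i<2m$ and $y'\leq z$ has its label in $P$.

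The images under $y_{2i}$ of the positive roots of $P$ are the roots
$$\theta+j\delta+\bigl(1+(\mu,\theta+j\delta)\bigr)\pi\qquad(j\in\Z).$$
The first positive one has $j=0$, because $(\mu,\alpha_0)\geq3$. So $y_{2i+1}$ has translation part $\mu+i\delta+\theta$. In particular, the translation part of every $y_i$ is dominant and regular.

The span of $\Phi$ modulo $\R\delta$ is a Euclidean space, whose norm we denote by $\|\cdot\|$. For $y$ of the same level as $\mu$, let
$$\varphi(y):=\|q(y)-\mu\|+\sqrt2\,E(y).$$
We claim that $\varphi$ is order preserving. Let $y\to y'$ have label $\beta+n\pi$, and let $d$ be as in \eqref{eq:qE}. If $d=0$, then $\varphi(y')=\varphi(y)$. If $d>0$ and $n=0$, then $E(y')=E(y)$ and $q(y')=s_\beta q(y)$. In this case
$$\|q(y')-\mu\|^2-\|q(y)-\mu\|^2=2d(\mu,\beta^\vee)>0 .$$
If $d>0$ and $n\geq1$, then $\|q(y')-q(y)\|=d\sqrt{2r_\beta}\leq\sqrt2\,r_\beta nd$, and the triangle inequality gives $\varphi(y')\geq\varphi(y)$. Equality requires that $n=r_\beta=1$ and that $q(y)-\mu$ be a positive multiple of $\beta$ modulo $\delta$.

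Modulo $\delta$ we have $q(x)\equiv\mu+mk\theta$ and $q(z)\equiv\mu$, while $E(z)=E(x)+mk$. So $\varphi(x)=\varphi(z)$, and $\varphi$ is constant on $[x,z]$. By \eqref{eq:qE}, $q(y_i)-\mu$ is a nonnegative multiple of $\theta$ modulo $\delta$, for $0\leq i\leq2m$.

Now let $y_i\to y'\leq z$ be an arrow with label $\beta+n\pi$. If $d=0$, its left label is a positive root $\gamma\in\Phi$. But the translation part of $y_i$ is dominant and regular, so $y_i^{-1}\gamma<0$, a contradiction. Hence $d>0$, and the equality $\varphi(y')=\varphi(y_i)$ forces $n=1$ and $\beta\equiv\theta$ modulo $\delta$. The label therefore lies in $P$.
\end{proof}

The Bruhat order on $W^+$ is defined, graded and locally finite for every Kac--Moody root datum \cite{MO,Philippe,HP}. Our proofs use the untwisted affine hypothesis in an essential way, through the two directions $\delta$ and $\delta-k\pi$ that account for all totally ordered cosets. We leave the other types open.

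\begin{prob}
For which Kac--Moody root data is there a constant $\varepsilon>0$ such that $\deg(y;x,z)\geq\varepsilon\,\ell(x,z)$ for all $x\leq y\leq z$?
\end{prob}

For a Weyl group, the function defined by \eqref{eq:rec} is, up to normalization, an equivariant multiplicity of a Richardson variety. This suggests a geometric question.

\begin{prob}
Is $e(o')$ an equivariant multiplicity of a variety attached to $[x,z]$, with the poles along $\delta$ and $\delta+k\pi$ coming from torus-invariant curves of imaginary weight?
\end{prob}

\end{document}
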